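\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IB}{\mathbb{B}^d}
\newcommand{\IS}{\mathbb{S}^{d-1}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ka}{\kappa}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qb}{q^{\mathrm B}_\ka}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\im}{Im}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The Born approximation characterizes radial potentials]{Existence of the Born approximation in the Calder\'on problem characterizes radial potentials}
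\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A potential in the unit ball has a Born approximation at a given energy if its Dirichlet-to-Neumann map solves the linearized Calder\'on problem exactly. Maci\`a, Mero\~no and S\'anchez-Mendoza proved that real radial potentials have this property at real energies. We prove the converse in dimension $d\geq3$, for real potentials in $L^p$ with $p\geq\max(2,d/2)$: if the potential is not radial, then the energies at which it has a Born approximation have no accumulation point. Such exceptional energies do occur. We also extend the existence theorem to complex potentials and energies, and show that at a fixed energy, in any dimension $d\geq 2$, existence fails on an open dense set of potentials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the article}
Let $\IB$ be the unit ball of $\R^d$, $d\geq2$. Given a potential $q$ and an energy $\ka\in\C$, the Dirichlet-to-Neumann (DtN) map $\Lambda_{q,\ka}$ sends the boundary value of a solution of
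\[
(-\Delta+q-\ka)u=0\quad\text{in }\IB
\]
to its normal derivative. The fixed energy Calder\'on problem is the inversion of the nonlinear map $\Phi^\ka(q):=\Lambda_{q,\ka}-\Lambda_{0,\ka}$; see \cite{SU87} for uniqueness when $d\geq3$. Linearization methods replace this problem by the linear equation
\begin{equation}\label{e:born}
\mathrm d\Phi_0^\ka(\qb)=\Lambda_{q,\ka}-\Lambda_{0,\ka},
\end{equation}
whose solution $\qb$ is called the \emph{Born approximation} of $q$. The solvability of equations of this type is sometimes taken as a hypothesis, as in \cite{HS10}. It raises three questions.
\begin{enumerate}[i)]
\item \textbf{Existence.} Which assumptions on $q$ guarantee that \eqref{e:born} has a solution?
\item \textbf{Rigidity.} What does the existence of a solution imply about $q$?
\item \textbf{Genericity.} Is there a solution for a typical $q$?
\end{enumerate}

Existence was proved for real radial potentials by Daud\'e, Maci\`a, Mero\~no and Nicoleau \cite{DMMN24} at $\ka=0$, and by Maci\`a, Mero\~no and S\'anchez-Mendoza \cite[Theorem 1]{MMS25} at real $\ka$. Radial conductivities are treated in \cite{DMMN25,CMMS26}.

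Little is known without symmetry. Barcel\'o, Castro, Maci\`a and Mero\~no \cite{BCMM22} observed that the formula for the Fourier transform of $q^{\mathrm B}_0$ may depend on the choice of exponential solutions, and introduced an averaged substitute. Castro, Maci\`a, Mero\~no and S\'anchez-Mendoza \cite{CMMS26} gave an explicit non-radial conductivity in the disk with no Born approximation at the constant background. We know of no earlier answer to the second question. Radial symmetry is deduced from a different hypothesis, that the DtN map commutes with the Laplacian of the sphere, in \cite{Spe26}.

The main results of this article are the following.
\begin{enumerate}[i)]
\item \textbf{Rigidity.} For $d\geq3$, a potential that has a Born approximation on an accumulating set of energies is radial (Theorem \ref{t:rigid}). No smoothness, smallness or sign condition is needed.
\item \textbf{Existence.} Radial potentials have a Born approximation also when $q$ and $\ka$ are complex. At zero energy, so do some non-radial potentials (Theorem \ref{t:exist}).
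\item \textbf{Generic non-existence.} At a fixed energy, and for every $d\geq2$, equation \eqref{e:born} has no solution on an open dense set of potentials (Theorem \ref{t:generic}).
\end{enumerate}

Rigidity comes from the observation of \cite{BCMM22}, which we turn into a first order differential equation on $\SO(d)$, similar to John's range condition \cite{Joh38}. This equation continues analytically in the energy. We test it near high Dirichlet eigenvalues of the ball, on solutions that concentrate on a plane. The limit is a quadratic identity for the X-ray transform of $q$, and only radial functions satisfy it.

\subsection{Statement of the main results}
As in \cite{MMS25}, we call $p$ \emph{admissible} if $1<p\leq\infty$ and $p\geq d/2$. We write $\nu_d:=(d-2)/2$ and $e_\zeta(x):=e^{\zeta\cdot x}$, and $\gH_\ell$ denotes the spherical harmonics of degree $\ell$. Potentials are complex valued unless stated otherwise, and are extended by zero outside $\IB$.

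For $q\in L^p(\IB)$ with $p$ admissible, let $H_q$ be the Dirichlet realization of $-\Delta+q$. Multiplication by $q$ is compact from $H^1_0$ to $H^{-1}$. Hence $\cR_q(\ka):=(H_q-\ka)^{-1}:H^{-1}\to H_0^1$ is meromorphic in $\ka\in\C$.

Let $\mathcal H_\ka$ be the space of solutions of $(\Delta+\ka)u=0$ in a neighborhood of $\overline{\IB}$. For $\ka\notin\Spec H_q$ and $u,v\in\mathcal H_\ka$, set
\begin{equation}\label{e:T}
T_{q,\ka}(u,v):=\int_{\IB}q\,u\,\tilde v\dd x=\int_{\IS}u\,\partial_r(\tilde v-v),\qquad \tilde v:=v-\cR_q(\ka)(qv).
\end{equation}
Here $\tilde v$ solves $(-\Delta+q-\ka)\tilde v=0$ with the same boundary value as $v$, and the second equality is Green's formula. If also $\ka\notin\Spec H_0$, then $T_{q,\ka}$ is the bilinear form of $\Lambda_{q,\ka}-\Lambda_{0,\ka}$, while that of $\mathrm d\Phi_0^\ka(F)$ is $\int Fuv$.

We therefore say that a distribution $\qb$ supported in $\overline{\IB}$ is a \emph{Born approximation of $q$ at energy $\ka$} if
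\begin{equation}\label{e:def}
T_{q,\ka}(u,v)=\langle \qb,uv\rangle\qquad\text{for all }u,v\in\mathcal H_\ka.
\end{equation}
For radial $q$ this is the moment problem solved in \cite{DMMN24,MMS25}. There is at most one solution, by Lemma \ref{l:plane}. We study the set
\[
E(q):=\{\ka\in\C\setminus\Spec H_q\,:\,q\text{ has a Born approximation at energy }\ka\}.
\]

\begin{main-theorem}\label{t:rigid}
Let $d\geq3$, $p\geq\max(2,d/2)$, and let $q\in L^p(\IB)$ have bounded imaginary part. The following are equivalent.
\begin{enumerate}[i)]
\item $q$ is radial.
\item $E(q)=\C\setminus\Spec H_q$.
\item $E(q)$ has an accumulation point in $\C$.
\end{enumerate}
\end{main-theorem}

For $d\geq4$ this covers all admissible $p$, so it is a converse of \cite[Theorem 1]{MMS25} over the whole range of exponents considered there. The first part of the next result contains the existence statement of that theorem. The second part shows that iii) cannot be weakened to $E(q)\neq\emptyset$.

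\begin{main-theorem}\label{t:exist}
Let $d\geq2$, let $p$ be admissible, and let $q\in L^p(\IB)$ be radial.
\begin{enumerate}[i)]
\item $E(q)=\C\setminus\Spec H_q$, and $\qb\in L^1_{\rm rad}(\IB)+\mathcal E'_{\rm rad}(\IB)$ for every $\ka\in E(q)$.
\item Suppose $0\notin\Spec H_q$. If $M$ is a M\"obius transformation of $\IB$ onto itself with conformal factor $\rho$, then $0\in E(\rho^2\,q\circ M)$.
\end{enumerate}
\end{main-theorem}

For instance, the choice $q=1$ shows that, for $0<|a|<1$, the non-radial potential
\[
(1-|a|^2)^2\,(1-2a\cdot x+|a|^2|x|^2)^{-2}
\]
has a Born approximation at zero energy. Our last result applies at a single energy and includes the disk.

\begin{main-theorem}\label{t:generic}
Let $d\geq2$.
\begin{enumerate}[i)]
\item Let $p$ be admissible and $\ka\in\C\setminus\Spec H_0$. For all $q$ in an open dense subset of $L^p(\IB,\R)$, we have $\ka\notin E(q)$ and $E(q)$ has no accumulation point.
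\item Let $q\in L^\infty(\IB,\R)$, and suppose that
\[
I(\theta):=\int_{\theta^\perp}\Big(\int_\R q(y+\sigma\theta)\dd \sigma\Big)^2\dd y
\]
is not constant on $\IS$, as happens for $q=x_1$. Then $E(q)$ has no accumulation point and omits a half-line $(-\infty,-K)$.
\end{enumerate}
\end{main-theorem}

\begin{remark}\
\begin{enumerate}[i)]
\item The non-existence proofs use only property \eqref{e:star} below, which is preserved under pointwise limits. So the conclusions persist if \eqref{e:def} is relaxed to $\langle F_n,uv\rangle\to T_{q,\ka}(u,v)$ for some sequence of distributions $F_n$ supported in $\overline{\IB}$.
\item We do not decide whether a non-radial potential can have a Born approximation at an energy $\ka\neq0$. Nor do we prove Theorem \ref{t:rigid} for $d=2$, or for $d=3$ with $3/2\leq p<2$.
\end{enumerate}
\end{remark}

Theorems \ref{t:rigid} to \ref{t:generic} are proved in Section \ref{s:proofs}, using the results of Sections \ref{s:dtn} and \ref{s:xray}. The proof of the main asymptotic formula is postponed to Section \ref{s:limit}.

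\section{Dirichlet-to-Neumann maps and plane waves}\label{s:dtn}

\begin{lemma}\label{l:plane}
If $\ka\in E(q)$, then $\qb$ is unique, and for $\zeta_1,\zeta_2\in\C^d$ with $\zeta_1\cdot\zeta_1=\zeta_2\cdot\zeta_2=-\ka$,
\begin{equation}\label{e:star}
T_{q,\ka}(e_{\zeta_1},e_{\zeta_2})\quad\text{depends only on }\zeta_1+\zeta_2.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{e:def}, this quantity equals $\langle\qb,e_{\zeta_1+\zeta_2}\rangle$. Given $\xi\in\R^d$ and a unit vector $\omega\perp\xi$, the choice $\zeta_{1,2}=-i\xi/2\pm(|\xi|^2/4-\ka)^{1/2}\omega$ gives the Fourier transform of $\qb$ at $\xi$.
\end{proof}

For $\theta,\theta'\in\IS$ and $k^2\notin\Spec H_q$, define
\[
\cM_k(\theta,\theta'):=\int_{\IB}q\,e_{-ik\theta'}\,\cR_q(k^2)(q\,e_{ik\theta})\dd x=\int_{\IB}q\,e_{ik(\theta-\theta')}\dd x-T_{q,k^2}(e_{-ik\theta'},e_{ik\theta}).
\]
This function is smooth in $(\theta,\theta')$ and meromorphic in $k\in\C$.

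Suppose $d\geq3$, and let $\be_1,\dots,\be_d$ be the canonical basis. For $n=1,2,3$, let $L_n$ be the antisymmetric matrix that acts as $y\mapsto\be_n\times y$ on the first three coordinates and vanishes on the others. For functions on $\SO(d)$ we write
\[
D_nF(R):=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}F(Re^{tL_n}).
\]
Thus $e^{tL_1}$ rotates the plane of $\be_2,\be_3$, and $Z_\psi:=e^{\psi L_3}$ rotates the plane of $\be_1,\be_2$. The Haar probability measure is denoted by $\mathrm dR$.

\begin{lemma}\label{l:pde}
Suppose that $E(q)$ has an accumulation point. Then $\cM_k(\theta,\theta')$ depends only on $\theta-\theta'$, for every $k$ with $k^2\notin\Spec H_q$. If $d\geq3$, it follows that
\begin{equation}\label{e:pde}
\sum_{n=1}^3(\theta_n-\theta_n')\,D_n\big[\cM_k(R\theta,R\theta')\big]=0.
\end{equation}
\end{lemma}
\begin{proof}
If $\theta-\theta'=\vartheta-\vartheta'$, then $\cM_k(\theta,\theta')-\cM_k(\vartheta,\vartheta')$ is meromorphic in $k$. By \eqref{e:star} it vanishes when $k^2\in E(q)$, so it vanishes identically.

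The matrix $L=\sum_{n\le3}(\theta_n-\theta'_n)L_n$ annihilates $\theta-\theta'$. Therefore $\cM_k(Re^{tL}\theta,Re^{tL}\theta')$ is independent of $t$, which gives \eqref{e:pde}.
\end{proof}

\section{High energies and the X-ray transform}\label{s:xray}

In this section $d$, $p$ and $q$ are as in Theorem \ref{t:rigid}. Unlabelled norms and inner products are those of $L^2$, and inner products are linear in the first argument.

\subsection{The limit near a Dirichlet eigenvalue}
For $s>0$ and $R\in\SO(d)$, set $w_R(x):=w(Rx)$ and
\[
\cX_sw(R):=\int_\R w_R(s\be_1+\sigma\be_2)\dd\sigma,\qquad \norm{w}_s^2:=\int_{\IB}|w(x)|^2\,\big||x|-s\big|^{-1/2}\dd x.
\]
So $\cX_sw$ is the X-ray transform of $w$ on the lines at distance $s$ from the origin. Suppose $w$ vanishes outside $\IB$ and $0<s<1$. The Cauchy--Schwarz inequality and the substitution $r^2=s^2+\sigma^2$ give
\begin{equation}\label{e:xbound}
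\norm{\cX_sw}_{L^2(\SO(d))}\leq C_s\norm w_s.
\end{equation}

We call $s\in(0,1)$ \emph{regular} if $\norm q_s<\infty$ and $\pi^{-1}\arccos s$ is irrational. Since $q\in L^2$, Fubini's theorem shows that almost every $s$ is regular.

Fix a regular $s$. For large $\ell\in\mathbb N$, put $\nu:=\ell+\nu_d$, and choose a zero $j=\nu/s+O(1)$ of the Bessel function $J_\nu$ (see Lemma \ref{l:bessel}). Then $j^2\in\Spec H_0$. We work at the nearby complex energy
\[
\ka:=j^2+i\eta,\qquad \eta:=j^{3/4},\qquad k:=\sqrt\ka=j+o(1).
\]
Since $\im q$ is bounded, for large $\ell$ and every $R$ we have $\ka\notin\Spec H_{q_R}$ and
\begin{equation}\label{e:res}
\eta\,\norm{\cR_{q_R}(\ka)}_{L^2\to L^2}\leq2.
\end{equation}
For $z\in\{j,k,\bar k\}$ and $f\in L^2(\IS)$, define
\[
U_zf(x):=(2\pi)^{-d/2}j^{1/2}z^{\nu_d}\int_{\IS}e^{iz\theta\cdot x}f(\theta)\dd\theta.
\]
By the Funk--Hecke formula,
\begin{equation}\label{e:U}
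U_zY(r\omega)=i^n j^{1/2}r^{-\nu_d}J_{n+\nu_d}(zr)Y(\omega),\qquad Y\in\gH_n.
\end{equation}
We consider the forms
\begin{equation}\label{e:S}
\begin{aligned}
S_\ell(R;f,g)&:=\big\langle -i\eta\,\cR_{q_R}(\ka)(q_RU_kf),\ \overline{q_R}\,U_{\bar k}g\big\rangle\\
&\phantom{:}=C_\ell\iint \cM_k(R\theta,R\theta')f(\theta)\overline{g(\theta')}\dd\theta\dd\theta',
\end{aligned}
\end{equation}
where $C_\ell$ is a constant. Let $f_\ell\in\gH_\ell$ be the positive multiple of $(\theta_1+i\theta_2)^\ell$ with unit norm. For a polynomial $P$ on $\R^d$, set
\[
\Gamma^w_P(R):=\frac1{4\pi^2}\int_0^{2\pi}P(Z_\psi\be_2)\,\cX_sw(RZ_\psi)\dd\psi .
\]

\begin{proposition}\label{p:limit}
Let $s$ be regular and $c_s:=\pi(1-s^2)^{-1/2}$. For all polynomials $P,P'$,
\[
\lim_{\ell\to\infty}S_\ell(\,\cdot\,;Pf_\ell,\overline{P'}f_\ell)=c_s\,\Gamma_P^q\,\Gamma^q_{P'}\qquad\text{in }L^1(\SO(d)).
\]
\end{proposition}

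This is proved in Section \ref{s:limit}. It has the following consequence.

\begin{proposition}\label{p:fe}
Suppose that $E(q)$ has an accumulation point, and let $s$ be regular. Then for every $\psi\in\R$, in the sense of distributions on $\SO(d)$,
\begin{equation}\label{e:fe}
D_1\big[\cX_sq(RZ_\psi)\,\cX_sq(RZ_{-\psi})\big]=0.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{e:pde} and \eqref{e:S},
\[
\sum_{n=1}^3D_n\big[S_\ell(R;\theta_nf,g)-S_\ell(R;f,\theta_ng)\big]=0.
\]
Take $f=Pf_\ell$ and $g=\overline{P'}f_\ell$, test against $\chi\in C^\infty(\SO(d))$, and let $\ell\to\infty$. Proposition \ref{p:limit} shows that
\[
N(\psi,\psi'):=\sum_{n=1}^3(Z_\psi\be_2-Z_{\psi'}\be_2)_n\int D_n\chi(R)\,\cX_sq(RZ_\psi)\,\cX_sq(RZ_{\psi'})\dd R
\]
has zero integral against every product $P(Z_\psi\be_2)P'(Z_{\psi'}\be_2)$. Hence all its Fourier coefficients vanish. Since $\cX_sq\in L^2(\SO(d))$ and translations are continuous in $L^2$, the function $N$ is continuous, and so $N=0$.

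Finally, $Z_\psi\be_2-Z_{-\psi}\be_2=-2\sin\psi\,\be_1$. This gives \eqref{e:fe} when $\sin\psi\neq0$, and the other values of $\psi$ follow by continuity.
\end{proof}

\subsection{From the X-ray transform to radial symmetry}

\begin{proposition}\label{p:radial}
Let $d\geq3$ and $q\in L^2(\IB)$. If \eqref{e:fe} holds with $\psi=0$ and with $\psi=\pi/2$ for almost every $s\in(0,1)$, then $q$ is radial.
\end{proposition}
\begin{proof}
Write $\cX w(s,R):=\cX_sw(R)$ and $\tau_tG(s,R):=G(s,Re^{tL_1})$. Let $\norm\cdot_*$ be the norm of $L^2(\R_+\times\SO(d),\,s^{d-2}\mathrm ds\dd R)$, for which $\tau_t$ is a unitary group.

\emph{Step 1: $\tau_t\cX q=\cX q$ for all $t$.} The case $\psi=0$ of \eqref{e:fe} says that $(\tau_t\cX q)^2=(\cX q)^2$, so we must exclude changes of sign. The argument is a variant of the proof that integer valued $H^{1/2}$ functions are constant; see \cite{Bre02}.

If $a^2=b^2=c^2$, then $|a-c|^2\leq|a-b|^2+|b-c|^2$. Therefore $\delta(t):=\norm{\tau_t\cX q-\cX q}_*^2$ is subadditive, and $\delta(t)\leq n\,\delta(t/n)$ for every $n\in\mathbb N$. It suffices to show that $\delta(t)=o(t)$ as $t\to0^+$.

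By the Fourier slice theorem, $\norm{\cX w}_*^2=C_d\int|\widehat w(\xi)|^2|\xi|^{-1}\dd\xi$. For smooth $w$, differentiation gives
\[
D_1\cX w=\sum_{a,b=1}^d(R\be_2)_a(R\be_3)_b\,\cX(x_a\partial_bw).
\]
So for $w$ supported in $2\IB$,
\[
\norm{\cX w}_*\leq C\norm w_{H^{-1/2}},\qquad\norm{D_1\cX w}_*\leq C\norm w_{H^{1/2}}.
\]
Let $q_t$ be a standard mollification of $q$ at scale $t$. Then
\[
\delta(t)\leq C\norm{q-q_t}_{H^{-1/2}}^2+Ct^2\norm{q_t}^2_{H^{1/2}}\leq Ct\int|\widehat q(\xi)|^2\min\Big(t\langle\xi\rangle,\frac1{t\langle\xi\rangle}\Big)\dd\xi,
\]
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The last integral tends to zero by dominated convergence.

\emph{Step 2: $q$ has no spherical harmonics of degree $n\geq2$.} The space
\[
\mathcal V:=\{w\in L^2(\IB):\tau_t\cX w=\cX w\text{ for all }t\}
\]
is closed and rotation invariant. The $\gH_n$ are irreducible, pairwise inequivalent representations of $\SO(d)$. Hence $\mathcal V=\bigoplus_n\mathcal V_n\otimes\gH_n$ for certain spaces $\mathcal V_n$ of radial functions.

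Let $n\geq2$, and write $n=m+\epsilon$ with $m\geq2$ even and $\epsilon\in\{0,1\}$. The polynomial $x_1^\epsilon(x_2+ix_3)^m$ is harmonic of degree $n$. If $r^nv(r)\in\mathcal V_n$, then $w=v(|x|)\,x_1^\epsilon(x_2+ix_3)^m$ belongs to $\mathcal V$. For almost every $s$, the function $\cX_sw$ is continuous in $R$, and
\[
\cX_sw(e^{tL_1})=e^{imt}s^\epsilon\int_{s^2}^1v(\sqrt y)\,(y-s^2)^{(m-1)/2}\dd y.
\]
Invariance forces this integral to vanish for almost every $s$. Riemann--Liouville integrals are injective, so $v=0$.

\emph{Step 3: $q$ has no spherical harmonics of degree one.} We now have $q=v_0(|x|)+x\cdot V(|x|)$ with $V$ valued in $\C^d$. Hence
\[
\cX_sq(R)=\alpha(s)+\beta(s)\cdot R\be_1,\qquad\beta(s)=s\int_\R V\big(\sqrt{s^2+\sigma^2}\big)\dd\sigma,
\]
for some scalar function $\alpha$. For $\psi=\pi/2$, the product in \eqref{e:fe} equals $\alpha^2-(\beta\cdot R\be_2)^2$. So for every $R$, the function
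\[
t\mapsto(\cos t\;\beta\cdot R\be_2+\sin t\;\beta\cdot R\be_3)^2
\]
is constant. A function $(ae^{it}+be^{-it})^2$ is constant only if $a=b=0$. Thus $\beta(s)=0$ for almost every $s$, and $V=0$ by injectivity of the Abel transform.
\end{proof}

\section{Proof of the main theorems}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:rigid}}
That i) implies ii) is Theorem \ref{t:exist} i), proved next. That ii) implies iii) is clear, because $\Spec H_q$ is discrete. That iii) implies i) follows from Propositions \ref{p:fe} and \ref{p:radial}.

\subsection{Proof of Theorem \ref{t:exist}}
For part i) we follow the plan of \cite{MMS25}: Simon's $A$-amplitude \cite{Sim99}, a Volterra change of basis, and a regularization at the origin. The first two steps are carried out in a Banach algebra, so that self-adjointness plays no role.

Let $\cA:=L^1(\R_+,e^{-2\gamma x}\mathrm dx)$, which is a Banach algebra under convolution. We take $\gamma\geq2$ large. For $A\in\cA$ and $z\geq\gamma$, put $\widetilde A(z):=\int_0^\infty A(x)e^{-2zx}\dd x$, so that $|\widetilde A(z)|\leq\norm A_\cA$.

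Let $V$ be the radial profile of $q-\ka$ or of $-\ka$, and set $Q(t):=e^{-2t}V(e^{-t})$. Then $Q\in L^p(\R_+)$, since $2p\geq d$. By H\"older's inequality, $\sup_{y\geq0}\norm{Q(y+\cdot)}_\cA\leq1/2$ for large $\gamma$. The right-hand side of Simon's equation
\[
A_y(x)=Q(y+x)-\int_0^x(A_{y+t}*A_{y+t})(x-t)\dd t
\]
is then a contraction of the closed unit ball of $C_b([0,\infty),\cA)$. For its fixed point, $\mu_z(y):=\widetilde{A_y}(z)$ satisfies $|\mu_z|\leq1$ and $\mu_z'=2z\mu_z+\mu_z^2-Q$. Consequently
\[
w_z(t):=\exp\Big(-zt-\int_0^t\mu_z\Big)\quad\text{solves}\quad w_z''=(z^2+Q)w_z.
\]
Let $z=\ell+\nu_d$ with $\ell\geq\gamma$, and let $Y\in\gH_\ell$. Then $r^{-\nu_d}w_z(-\log r)Y(\omega)$ is an $H^1$ solution of $(-\Delta+V)u=0$. Its boundary value is $Y$ and its normal derivative is $(\ell+\widetilde{A_0}(z))Y$.

For every $\ell\geq0$ and $Y\in\gH_\ell$, with $z=\ell+\nu_d$, the element of $\mathcal H_\ka$ with leading term $r^\ell Y(\omega)$ and angular part $Y$ is
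\[
u_Y=r^{-\nu_d}\psi_z(-\log r)Y(\omega),\qquad\psi_z(t):=e^{-zt}\sum_{n=0}^\infty\frac{(-\ka e^{-2t}/4)^n}{n!\,(z+1)\cdots(z+n)}.
\]
The factor $(z+n)^{-1}$ is the transform of $2e^{-2nx}$, whose norm is at most $1/\gamma$. So $\psi_z(t)^2=e^{-2zt}(1+\widetilde{c_t}(z))$ for $z\geq\gamma$, where
\[
\norm{c_t}_\cA\leq e^{|\ka|/2\gamma}-1\leq1/2
\]
if $\gamma$ is large. Let $B_0\in\cA$ be the difference of the functions $A_0$ for the two choices of $V$, and let $B:=B_0+c_0*B_0$. By \eqref{e:T},
\[
T_{q,\ka}(u_Y,u_{Y'})=\widetilde B(z)\int_{\IS}YY',\qquad Y,Y'\in\gH_\ell,\quad\ell\geq\gamma.
\]

The operator $\mathcal KW(x):=\int_0^xW(t)c_t(x-t)\dd t$ has norm at most $1/2$ on $\cA$. Its definition shows that $W:=(I+\mathcal K)^{-1}B$ satisfies $\int_0^\infty W\psi_z^2\dd t=\widetilde B(z)$. Put $F_0(x):=|x|^{-2}W(-\log|x|)$, and fix an integer $N\geq\gamma$. Then $|x|^{2N}F_0\in L^1(\IB)$, and
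\[
\int_{\IB} F_0\,u_Yu_{Y'}\dd x=T_{q,\ka}(u_Y,u_{Y'}),\qquad Y,Y'\in\gH_\ell,\quad \ell\geq N.
\]

Let $\chi\in C_c^\infty(\IB)$ be radial and equal to $1$ near the origin. Let $\phi_N$ denote the Taylor polynomial of $\phi$ at $0$ of degree $2N-1$. Define
\[
\langle F,\phi\rangle:=\int_{\IB}F_0\,(\phi-\chi\phi_N)\dd x+\sum_{n<N}d_n\Delta^n\phi(0).
\]
Then $F\in L^1_{\rm rad}+\mathcal E'_{\rm rad}$. Both $T_{q,\ka}(u,v)$ and $\langle F,uv\rangle$ are invariant under $\mathrm O(d)$. By Schur's lemma, they vanish between different degrees and are multiples of $\int YY'$ in each degree $\ell$.

The two multiples agree for $\ell\geq N$, because $u_Yu_{Y'}$ vanishes to order $2\ell$ at the origin. Moreover, $\Delta^n(u_Yu_{Y'})(0)$ is zero for $n<\ell$, and is a nonzero multiple of $\int YY'$ for $n=\ell$. So we can choose $d_{N-1},\dots,d_0$, in this order, to make them agree for every $\ell$. The spherical harmonic expansion of an element of $\mathcal H_\ka$ converges in $C^\infty$ near $\overline{\IB}$. Hence $F$ satisfies \eqref{e:def}, and part i) is proved.

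For part ii), let $q^*:=\rho^2\,q\circ M$ and $Ku:=\rho^{\nu_d}\,u\circ M$. The conformal covariance of the Laplacian gives
\[
(-\Delta+q^*)K=\rho^2K(-\Delta+q).
\]
Therefore $K$ is a bijection of $\mathcal H_0$, we have $0\notin\Spec H_{q^*}$, and $K\tilde v$ solves the Dirichlet problem for $q^*$ with the boundary value of $Kv$. The Jacobian of $M$ is $\rho^d$, so
\[
T_{q^*,0}(Ku,Kv)=\int_{\IB}\rho^d\,(qu\tilde v)\circ M\dd x=T_{q,0}(u,v)=\big\langle q_0^{\mathrm B},(\rho^{2-d}Ku\,Kv)\circ M^{-1}\big\rangle.
\]
The right-hand side is a distribution supported in $\overline{\IB}$ applied to $Ku\,Kv$. \qed

\subsection{Proof of Theorem \ref{t:generic}}
For part i), choose $\zeta'\neq\pm\zeta$ in $\C^d$ with $\zeta\cdot\zeta=\zeta'\cdot\zeta'=-\ka$. If $\ka=k^2\neq0$, take them in $ik\IS$. Set
\[
\Psi(q):=T_{q,\ka}(e_{-\zeta},e_\zeta)-T_{q,\ka}(e_{-\zeta'},e_{\zeta'}).
\]
The set $\mathcal O$ of real $q\in L^p$ with $\ka\notin\Spec H_q$ and $\Psi(q)\neq0$ is open. On it, $\ka\notin E(q)$ by \eqref{e:star}.

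Let $\mathcal G$ be the kernel of $\cR_0(\ka)$, which is symmetric. For bounded real $h$,
\[
\Psi(th)=-t^2\iint h(x)h(y)\,\mathcal G(x,y)\big[\cosh(\zeta\cdot(x-y))-\cosh(\zeta'\cdot(x-y))\big]\dd x\dd y+O(t^3).
\]
The bracket is nonzero almost everywhere. So this symmetric kernel is not zero, and $\mathcal O$ contains some $q_1$.

For any real $q\in L^p$, the analytic Fredholm theorem shows that $t\mapsto\Psi(q_1+t(q-q_1))$ is defined off a discrete subset of $\C$ and is meromorphic. It is not zero at $t=0$. Hence $q$ is a limit of points of $\mathcal O$, and $\mathcal O$ is dense.

If $\ka\neq0$, Lemma \ref{l:pde} shows that $E(q)$ has no accumulation point for $q\in\mathcal O$. If $\ka=0$, we intersect $\mathcal O$ with the corresponding set for the energy $-1$.

For part ii), fix $\theta\in\IS$ and let $\tau$ be large. The function $w:=e_{-\tau\theta}\,\cR_q(-\tau^2)(qe_{\tau\theta})$ vanishes on $\IS$ and solves
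\[
-\Delta w-2\tau\theta\cdot\nabla w=q(1-w).
\]
Let $b(x):=(1-|x|^2+(x\cdot\theta)^2)^{1/2}-x\cdot\theta\in[0,2]$ be the distance from $x$ to $\IS$ in the direction $\theta$. It is concave and $\theta\cdot\nabla b=-1$, so $(-\Delta-2\tau\theta\cdot\nabla)b\geq2\tau$. The maximum principle gives
\[
2\tau|w|\leq\norm q_\infty(1+\norm w_\infty)\,b,
\]
and hence $2\tau|w|\leq Cb$ for large $\tau$.

Any weak-$*$ limit $W$ of $2\tau w$ as $\tau\to\infty$ satisfies $-\theta\cdot\nabla W=q$ and $|W|\leq Cb$. Thus $W(x)=\int_0^\infty q(x+\sigma\theta)\dd\sigma$, and $\int qW=I(\theta)/2$. We conclude that
\[
T_{q,-\tau^2}(e_{-\tau\theta},e_{\tau\theta})=\int_{\IB} q\dd x-\frac{I(\theta)}{4\tau}+o(\tau^{-1}).
\]
If $I$ is not constant, this contradicts \eqref{e:star} for every large $\tau$. By Lemma \ref{l:pde}, it also excludes an accumulation point of $E(q)$. \qed

\section{Proof of Proposition \ref{p:limit}}\label{s:limit}

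We prove two limits in $L^2(\SO(d))$, for every polynomial $P$, every $w$ with $\norm w_s<\infty$, and $z\in\{k,\bar k\}$:
\begin{gather}
\langle w_RU_z(Pf_\ell),U_jf_\ell\rangle\longrightarrow\Gamma_P^w(R),\label{e:lim1}\\
\big\|-i\eta\,\cR_{q_R}(\ka)\big(w_RU_k(Pf_\ell)\big)-c_s\Gamma_P^w(R)\,U_jf_\ell\big\|_{L^2(\IB)}\longrightarrow0.\label{e:lim2}
\end{gather}
The proposition follows from \eqref{e:lim2} for $(q,P)$, from \eqref{e:lim1} for $(\bar q,\overline{P'})$, and from the bound \eqref{e:apriori} below.

\emph{Step 1: reductions.} Averaging over rotations gives, for any function $u$,
\begin{equation}\label{e:avg}
\int\norm{w_Ru}^2\dd R=\frac1{|\IS|}\int_{\IB}|w(x)|^2\,\big\|u(|x|\,\cdot)\big\|^2_{L^2(\IS)}\dd x.
\end{equation}
Fix $m_0$, and let $f\in\bigoplus_{|m|\leq m_0}\gH_{\ell+m}$ and $z\in\{j,k,\bar k\}$. By \eqref{e:U}, \eqref{e:avg} and Lemma \ref{l:bessel} ii),
\begin{equation}\label{e:apriori}
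\begin{aligned}
\int\norm{w_RU_zf}^2\dd R&\leq C\norm w_s^2\norm f^2,\\
\int\norm{w_R(U_z-U_j)f}^2\dd R&\leq o(1)\norm w_s^2\norm f^2.
\end{aligned}
\end{equation}
In particular $\norm{U_zf}\leq C\norm f$. This applies to $f=Pf_\ell$, with $m_0=\deg P$.

A Beta integral gives
\[
\int_{\IS}(\theta_1^2+\theta_2^2)|f_\ell|^2\dd\theta=\frac{\ell+1}{\ell+d/2}\longrightarrow1.
\]
It follows that $(\theta_1\pm i\theta_2)f_\ell=f_{\ell\pm1}+o(1)$, and $\theta_nf_\ell=o(1)$ for $n\geq3$, in $L^2(\IS)$. Therefore
\begin{equation}\label{e:hw}
Pf_\ell=\sum_mP_mf_{\ell+m}+o(1),\quad\text{where}\quad P(\cos\phi,\sin\phi,0,\dots,0)=\sum_mP_me^{im\phi}.
\end{equation}
Note that $P(Z_\psi\be_2)=\sum_mP_mi^me^{im\psi}$.

Polynomials are dense for the norm $\norm\cdot_s$. By \eqref{e:xbound}, \eqref{e:res}, \eqref{e:apriori} and \eqref{e:hw}, it suffices to prove \eqref{e:lim1} and \eqref{e:lim2} after three replacements: $w$ by a polynomial, $U_z(Pf_\ell)$ by $U_jf_{\ell+m}$ with $m$ fixed, and $\Gamma_P^w$ by
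\[
\gamma_m(R):=\frac{i^m}{4\pi^2}\int_0^{2\pi}e^{im\psi}\cX_sw(RZ_\psi)\dd\psi.
\]
The potential $q_R$ in the resolvent is not approximated.

\emph{Step 2: proof of \eqref{e:lim1}.} Write $w_R(r\cos\phi,r\sin\phi,0,\dots,0)=\sum_nw_n(r)e^{in\phi}$. The sum is finite, and the $w_n$ are polynomials that are bounded on $[0,1]$ uniformly in $R$. By \eqref{e:hw}, we have $w_RU_jf_{\ell+m}=h+o(1)$ in $L^2(\IB)$, uniformly in $R$, where
\[
h(r\omega):=\sum_nb_n(r)f_{\ell+m+n}(\omega),\qquad b_n(r):=i^{\ell+m}j^{1/2}r^{-\nu_d}J_{\nu+m}(jr)\,w_n(r).
\]
Only the term $n=-m$ contributes to $\langle h,U_jf_\ell\rangle$. By Lemma \ref{l:bessel} iii),
\begin{equation}\label{e:cormack}
\langle h,U_jf_\ell\rangle\longrightarrow\frac{i^m}\pi\int_s^1w_{-m}(r)\cos\Big(m\arccos\frac sr\Big)\frac{r\dd r}{\sqrt{r^2-s^2}}=\gamma_m(R).
\end{equation}
The last equality is Cormack's formula \cite{Cor63}. It holds because $s\be_1+\sigma\be_2$ has polar coordinates $(r,\pm\arccos(s/r))$, with $|\mathrm d\sigma|=r(r^2-s^2)^{-1/2}\mathrm dr$. The convergence is bounded in $R$, so \eqref{e:lim1} follows. The case $w=1$, $m=0$ gives $\norm{U_jf_\ell}^2\to1/c_s$.

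\emph{Step 3: the free resolvent.} On functions with angular part in $\gH_n$, the eigenvalues of $H_0$ are the squares of the positive zeros of $J_{n+\nu_d}$. The function $h$ involves a bounded number of degrees, all within a bounded distance of $\ell$. By Lemma \ref{l:bessel} i), the eigenvalues in those degrees are at distance at least $cj$ from $j^2$, except for $j^2$ itself in degree $\ell$.

The projection of $h$ onto that eigenspace is a multiple of $U_jf_\ell$, and $-i\eta\cR_0(\ka)$ is the identity there. So the spectral theorem gives
\begin{equation}\label{e:free}
-i\eta\,\cR_0(\ka)h=\frac{\langle h,U_jf_\ell\rangle}{\norm{U_jf_\ell}^2}\,U_jf_\ell+O(\eta/j)=c_s\gamma_m(R)\,U_jf_\ell+o(1)
\end{equation}
in $L^2(\IB)$, boundedly in $R$.

\emph{Step 4: the perturbed resolvent.} Write $v:=\cR_0(\ka)h=\sum_na_n(r)f_{\ell+m+n}(\omega)$. We claim that
\begin{equation}\label{e:sup}
\sup_{0<r<1}|a_n(r)|\longrightarrow0\qquad\text{uniformly in }R.
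\end{equation}
We have $\norm v\leq C/\eta$, and the equation for $v$ gives $\norm{\nabla v}\leq Cj/\eta$. Since $a_n(1)=0$, for $r\geq s/2$,
\[
|a_n(r)|^2\leq2\int_r^1|a_n||a_n'|\leq Cj/\eta^2=Cj^{-1/2}.
\]
For smaller $r$ we use the radial equation. With $\ell'=\ell+m+n$, it reads
\[
a_n''+\frac{d-1}r\,a_n'=\Big(\frac{\ell'(\ell'+d-2)}{r^2}-\ka\Big)a_n-b_n.
\]
On $(0,s/2]$ the coefficient in parentheses has real part at least $j^2$ for large $\ell$, and $|b_n|\leq C$ by Lemma \ref{l:bessel} ii). So at an interior maximum of $|a_n|^2$ we have $j^2|a_n|\leq|b_n|\leq C$. Also $a_n(0)=0$, because $v$ is continuous and $\ell'\geq1$. This proves \eqref{e:sup}.

The resolvent identity gives $v-\cR_{q_R}(\ka)h=\cR_{q_R}(\ka)(q_Rv)$. By \eqref{e:res}, \eqref{e:avg} and \eqref{e:sup},
\begin{align*}
\int\eta^2\norm{\cR_0(\ka)h-\cR_{q_R}(\ka)h}^2\dd R&\leq4\int\norm{q_Rv}^2\dd R\\
&\leq C\norm q^2\sum_n\sup_{r,R}|a_n|^2\longrightarrow0.
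\end{align*}
Together with \eqref{e:free} and \eqref{e:res}, this proves \eqref{e:lim2}. \qed

\appendix
\section{Bessel functions of large order}

We use the following known facts. Let $\Theta(x):=\sqrt{x^2-\nu^2}-\nu\arccos(\nu/x)-\pi/4$. Debye's formula \cite[\S10.19(ii)]{DLMF} and the identity $\partial_\nu\Theta=-\arccos(\nu/x)$ give, for fixed $m\in\mathbb Z$ and $\nu\to\infty$,
\begin{equation}\label{e:debye}
J_{\nu+m}(x)=\sqrt{2/\pi}\,(x^2-\nu^2)^{-1/4}\Big[\cos\Big(\Theta(x)-m\arccos\frac\nu x\Big)+o(1)\Big],
\end{equation}
uniformly for $\nu/x$ in compact subsets of $(0,1)$. For $\nu>1/2$ and $x>0$, the bounds of Krasikov \cite[Section 3]{Kra11} and Landau \cite{Lan00} imply
\begin{equation}\label{e:kl}
|J_\nu(x)|\leq\min\big(|x^2-\nu^2+\tfrac14|^{-1/4},\ \nu^{-1/3}\big).
\end{equation}
By \cite[\S10.14]{DLMF},
\begin{equation}\label{e:small}
|J_\nu(z)|\leq\frac{|z/2|^\nu e^{|\im z|}}{\Gamma(\nu+1)},\qquad |J_\nu(x)|\leq e^{-c(\varepsilon)\nu}\quad\text{for }0<x\leq(1-\varepsilon)\nu,
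\end{equation}
with $c(\varepsilon)>0$.

\begin{lemma}\label{l:bessel}
Let $s=\cos\alpha\in(0,1)$ with $\alpha\in(0,\pi/2)$ and $\alpha/\pi$ irrational. For large $\nu$, the function $J_\nu$ has a zero $j=\nu/s+O(1)$. For each fixed $m\in\mathbb Z$, the following hold as $\nu\to\infty$.
\begin{enumerate}[i)]
\item The positive zeros of $J_{\nu+m}$ are at distance at least $c_m>0$ from $j$, except for $j$ itself when $m=0$.
\item If $z=j+o(1)$ is complex, then uniformly in $0<r\leq1$,
\begin{align*}
j^{1/2}r^{-\nu_d}|J_{\nu+m}(zr)|&\leq C|r-s|^{-1/4},\\
j^{1/2}r^{-\nu_d}|J_{\nu+m}(zr)-J_{\nu+m}(jr)|&\leq o(1)|r-s|^{-1/4}.
\end{align*}
\item For every $\varphi\in C([0,1])$,
\[
j\int_0^1\varphi(r)J_{\nu+m}(jr)J_\nu(jr)\,r\dd r\longrightarrow\frac1\pi\int_s^1\varphi(r)\cos\Big(m\arccos\frac sr\Big)\frac{r\dd r}{\sqrt{r^2-s^2}}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
At bounded distance from $\nu/s$ we have $\Theta'=\sin\alpha+o(1)$. So \eqref{e:debye} shows that $J_\nu$ changes sign there, which gives $j$. It also gives $\cos\Theta(j)\to0$.

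For $|x-j|\leq1$, the bracket in \eqref{e:debye} is therefore $\pm\sin((x-j)\sin\alpha-m\alpha)+o(1)$. This proves i) for $m\neq0$, since $\sin m\alpha\neq0$. For $m=0$, consecutive zeros are more than $\pi$ apart by Sturm's comparison theorem.

For ii), suppose first that $r\leq s/2$. The first bound in \eqref{e:small} and Stirling's formula give $|J_{\nu+m}(zr)|\leq C(1.4\,r/s)^{\nu+m}$. Hence both left-hand sides tend to zero uniformly.

Now let $r\geq s/2$, and note that $\nu/j=s+O(1/j)$. For $z=j$ the first estimate follows from \eqref{e:kl}: use its first bound when $|r-s|\geq j^{-2/3}$, and its second bound otherwise. On the segment from $jr$ to $zr$, Bessel's equation has uniformly bounded coefficients. Gronwall's inequality gives
\[
|J_{\nu+m}(zr)-J_{\nu+m}(jr)|\leq C|z-j|\big(|J_{\nu+m}(jr)|+|J_{\nu+m}'(jr)|\big).
\]
Since $2J_{\nu+m}'=J_{\nu+m-1}-J_{\nu+m+1}$, both estimates follow.

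For iii), the region $|r-s|<\varepsilon$ contributes $O(\varepsilon^{1/2})$ by ii). The region $r<s-\varepsilon$ contributes $o(1)$ by \eqref{e:small}. For $r>s+\varepsilon$, put $\beta=\arccos(s/r)$. Formula \eqref{e:debye} gives
\[
jJ_{\nu+m}(jr)J_\nu(jr)=\frac{\cos m\beta+\cos(2\Theta(jr)-m\beta)}{\pi\sqrt{r^2-s^2}}+o(1).
\]
The derivative of $r\mapsto\Theta(jr)$ is increasing and at least $c_\varepsilon j$. So the oscillating term tends weakly to zero. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
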